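\documentclass[a4paper,11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{enumerate}
\usepackage{float}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\floatstyle{ruled}
\newfloat{algorithm}{htp}{loa}
\floatname{algorithm}{Algorithm}
\newenvironment{Steps}{\small\begin{enumerate}[\bf 1.]\setlength{\itemsep}{2pt}}{\end{enumerate}}
\newcommand{\Step}[2]{\item\hspace*{#1mm}\parbox[t]{\dimexpr\linewidth-#1mm\relax}{#2}}
\newcommand{\Input}[1]{\par\noindent\textbf{Input:} #1}
\newcommand{\Output}[1]{\par\noindent\textbf{Output:} #1}

\newcommand{\LL}{\mathcal{L}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Helly families and maximal cliques: recognition and enumeration in matrix multiplication time}
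\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A family of sets is Helly when each of its pairwise intersecting subfamilies has a common element. A connected graph is Helly when its disks form a Helly family. We show that the Helly property of a family with $n$ sets and $n$ elements can be tested in $O(n^\omega)$ expected time, the time of one matrix product. The previously known bounds are all worse than cubic. The same technique lists the $\mu$ maximal cliques, or the $\mu$ maximal induced bicliques, of an arbitrary graph in $O((n+\mu)^2n^{\omega-2}\log^3(n+\mu))$ expected time. Thus, when $\mu = O(n)$, a polylogarithmic number of matrix products yields the whole list, whereas the algorithm of Makino and Uno spends one product per clique. Both algorithms are always correct. As an application, we recognize Helly graphs in $O(n^\omega)$ expected time, and deterministically in $O(nm)$ time. Finally, we recognize clique-Helly graphs in $O(mn^{\omega-1})$ time and, with one-sided error, hereditary clique-Helly graphs in $O(\alpha m)$ time, where $\alpha$ is the arboricity. The best bound for these three classes was $O(m^2)$.

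\vspace*{3mm} {\bf Keywords:} Helly property, conformal hypergraphs, Helly graphs, maximal cliques, maximal bicliques, matrix multiplication.
\end{abstract}

\section{Introduction}

Intervals of a line, subtrees of a tree, and axis-parallel boxes have a feature in common: finitely many of them share a point as soon as every two of them do. Families with this feature are called Helly families, after the theorem of Helly on convex sets. Many classes of graphs are defined by imposing the Helly property on their cliques, bicliques, neighborhoods, or disks. The cost of recognizing these classes is the subject of a survey by Dourado, Protti, and Szwarcfiter~\cite{DPS}.

The basic problem is to decide whether an explicitly given family is Helly. Its dual is to decide whether a hypergraph is conformal, or whether a list of maximal cliques of a graph is complete. The classical criteria of Berge and Gilmore~\cite{Berge} solve it by examining all triples. For $n$ sets on $n$ elements, a direct implementation takes $O(n^5)$ time (see~\cite{BGMU}). One can do better by enumerating the maximal cliques of the intersection graph, which takes $O(n^{\omega+1})$ time with the algorithm in~\cite{MU}. Here $O(n^\omega)$ is the cost of multiplying two $n \times n$ matrices. We know of no previous algorithm that reaches even $O(n^3)$ time.

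The situation is similar for graphs. Helly graphs, also called disk-Helly graphs or absolute retracts of reflexive graphs, are a central class in metric graph theory and in geometric group theory~\cite{BPe,CCGHO}. They are precisely the dismantlable clique-Helly graphs~\cite{BPe,BPr}. Dragan~\cite{Dragan} and Szwarcfiter~\cite{Sz} showed that clique-Helly graphs can be recognized in polynomial time, and Prisner~\cite{Prisner} did so for hereditary clique-Helly graphs. In 2007, Lin and Szwarcfiter~\cite{LS} obtained $O(m^2)$ time algorithms for the latter two classes, and hence for Helly graphs. To our knowledge these bounds, which are quartic for dense graphs, have not been improved.

The enumeration of maximal cliques has an equally long history. Tsukiyama et al.~\cite{TIAS} list them in $O(nm)$ time each, and Makino and Uno~\cite{MU} in $O(n^\omega)$ time each. Comin and Rizzi~\cite{CR} lowered the cost to $O(n^{2.094})$ per clique by processing about $n^2$ cliques at a time. Maximal induced bicliques can be listed in $O(n^3)$ time each~\cite{DFS} (see also~\cite{GNS}). For dense graphs, none of these bounds is below $n^2$ per object. So, if all we know about a graph is that it has about $n$ maximal cliques, the available bounds are more than cubic. Faster algorithms rely on the structure of a particular class. For instance, Egu\'{\i}a and Soulignac~\cite{ES} proved that a hereditary biclique-Helly graph has at most $n$ maximal bicliques, and they recognize these graphs and list their maximal bicliques in $O(n^2 + \alpha m)$ time. They ask whether the bound $O(nm)$ can be beaten for a wider class of graphs that also have at most $n$ maximal bicliques.

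In this paper we solve the general problems in matrix multiplication time. Our first main result is a Las Vegas algorithm that tests the Helly property in $O(n^\omega)$ expected time (Theorem~\ref{thm:helly}). This is the time needed, by the best known method, just to find out which pairs of sets intersect. Our second main result is a Las Vegas algorithm that lists the $\mu$ maximal cliques of any graph in
\[
  O\bigl((n+\mu)^2\, n^{\omega-2}\log^3(n+\mu)\bigr)
\]
expected time, and that achieves the same bound for maximal induced bicliques (Theorem~\ref{thm:enum}). For $\mu = \Theta(n)$, this saves a factor of almost $n$ over~\cite{MU}, and it requires no structural assumption. For $n \leq \mu \leq n^{4-\omega-\varepsilon}$, the time per clique is subquadratic. There is no gain when $\mu \geq n^2$. We also improve the $O(m^2)$ bound for the three graph classes above. Helly graphs are recognized in $O(n^\omega)$ expected time, or deterministically in $O(nm)$ time. Clique-Helly graphs are recognized in $O(mn^{\omega-1})$ time. Hereditary clique-Helly graphs are recognized by a Monte Carlo algorithm in $O(\alpha m) = O(m^{3/2})$ time.

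Our starting point is the exchange step that underlies the classical enumeration algorithms~\cite{LLR,TIAS,GNS}: given a clique $K$ and a vertex $v$, insert $v$ into $K$ and discard its non-neighbors. A list of cliques is complete exactly when the outcome of every exchange is contained in a member of the list. With $n$ cliques there are $n^2$ exchanges, so we can spend very little time on each. We use three ideas. First, the containment can be rewritten as an equality between two pairwise intersections, and one matrix product fingerprints all such intersections. Second, an exchange either has few candidates for this equality, and is cheap to decide, or has many, and can be merged with other exchanges. Third, polylogarithmically many rounds of exchanges reach every maximal clique, however the outcomes are extended.

Section~\ref{sec:prelim} fixes the notation and recalls the results that we need. Section~\ref{sec:simple} gives simple deterministic algorithms, which already take cubic time. The faster test for the Helly property is developed in Section~\ref{sec:fast}, and the enumeration algorithm in Section~\ref{sec:enum}. The three graph classes are treated in Section~\ref{sec:classes}. Section~\ref{sec:remarks} discusses the limits of our results.

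\section{Preliminaries}
\label{sec:prelim}

All graphs are finite and simple. For a graph $G$, let $n = |V(G)|$ and $m = |E(G)|$. Denote by $N(v)$ the set of neighbors of $v$, and let $N[v] = N(v) \cup \{v\}$. For an edge $vw$, write $N(vw) = N(v) \cap N(w)$ and $N[vw] = N[v] \cap N[w]$. A \emph{clique} is a set of pairwise adjacent vertices, not necessarily maximal. A \emph{biclique} is a set of vertices that induces a complete bipartite graph with two nonempty sides. The \emph{arboricity} $\alpha$ is the least number of forests that cover $E(G)$. It satisfies $\alpha = O(m^{1/2})$, and all triangles can be listed in $O(n + \alpha m)$ time and linear space~\cite{CN}.

The members of a family of sets are assumed to be nonempty. A family is \emph{Helly} if every nonempty subfamily whose members pairwise intersect has a common element. A graph is \emph{clique-Helly} if its maximal cliques form a Helly family, and \emph{hereditary clique-Helly} if all its induced subgraphs are clique-Helly. A \emph{disk} is a set $\{w \mid \dist(v,w) \leq k\}$, and a connected graph is \emph{Helly} if its disks form a Helly family. A graph is \emph{dismantlable} if it can be reduced to one vertex by repeatedly deleting a vertex $v$ such that $N[v] \subseteq N[w]$, in the current graph, for some $w \neq v$.

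We use a word RAM whose word length is logarithmic in the memory used. Fix a real number $\omega$, with $2 < \omega \leq 3$, such that two $n \times n$ integer matrices with entries of $O(1)$ words can be multiplied in $O(n^\omega)$ time. One can take $\omega = 2.372$~\cite{ADVXXZ} and, by a recent preprint~\cite{OAI}, any $\omega > 9/4$. No proof depends on this value. A \emph{Las Vegas} algorithm uses random bits but never gives a wrong answer. Logarithms are in base $2$.

The following characterizations are used only in Section~\ref{sec:classes}. Say that the edge $ab$ of a triangle $abc$ is \emph{good} for the triangle if $N[ab] \subseteq N[c]$. The third statement rephrases the forbidden subgraphs of Prisner.

\begin{theorem}[\cite{BPe,BPr}]\label{thm:BP}
  A connected graph is Helly if and only if it is dismantlable and clique-Helly.
\end{theorem}

\begin{theorem}[\cite{Dragan,Sz}]\label{thm:DS}
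  A graph is clique-Helly if and only if, for every triangle $abc$, some vertex $u$ satisfies $N[ab] \cup N[bc] \cup N[ac] \subseteq N[u]$.
\end{theorem}

\begin{theorem}[\cite{Prisner,WZ}]\label{thm:PWZ}
  A graph is hereditary clique-Helly if and only if every triangle has a good edge.
\end{theorem}

\section{Simple recognition of Helly families}
\label{sec:simple}

It is convenient to state the problem in terms of cliques. Let $\FF$ be a family of sets, and let $G$ be its intersection graph. For each element $x$, the members of $\FF$ that contain $x$ form a clique $K_x$ of $G$. By definition, $\FF$ is Helly if and only if every clique of $G$ is contained in some $K_x$.

Consider, more generally, a graph $G$ and a nonempty list $\LL$ of cliques of $G$. A \emph{request} of $\LL$ is a pair $(K,v)$ with $K \in \LL$ and $v \in V(G)$. Its \emph{demand} is the clique
\[
  D(K,v) = (K \cap N[v]) \cup \{v\}.
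\]
A \emph{gate} of $(K,v)$ is a member of $\LL$ that contains $D(K,v)$. A request is \emph{served} if it has a gate. The first lemma is the usual exchange argument (cf.~\cite{LLR,TIAS}).

\begin{lemma}\label{lem:exchange}
  Every clique of $G$ is contained in a member of $\LL$ if and only if every request of $\LL$ is served.
\end{lemma}

\begin{proof}
  Necessity holds because demands are cliques. For sufficiency, let $Q$ be a clique, and choose $K \in \LL$ with $|K \cap Q|$ maximum. If there is a vertex $v \in Q \setminus K$, then a gate of $(K,v)$ contains $(K \cap Q) \cup \{v\}$, contrary to the choice of $K$.
\end{proof}

Being a gate seems to depend on the three sets $K$, $N[v]$, and $K'$ together. The next lemma shows that pairwise information suffices.

\begin{lemma}\label{lem:gate}
  For a request $(K,v)$ and $K' \in \LL$, the following statements are equivalent.
  \begin{enumerate}[$(i)$]
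    \item $K'$ is a gate of $(K,v)$.
    \item $v \in K'$ and $K \cap K' = K \cap N[v]$.
    \item $v \in K'$ and $|K \cap K'| = |K \cap N[v]|$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Each statement implies $v \in K'$. Then $K' \subseteq N[v]$ because $K'$ is a clique, so $K \cap K' \subseteq K \cap N[v]$. Each statement says that this inclusion is an equality.
\end{proof}

\begin{theorem}\label{thm:simple}
  Let $\FF$ be a family of $q$ sets on $p$ elements, whose sizes add up to $s$. The Helly property of $\FF$ can be tested deterministically in $O((p+q)s)$ time, and also in $O((p+q)^{(3+\omega)/2})$ time.
\end{theorem}

\begin{proof}
  Let $G$ be the intersection graph and $\LL$ be the list of the cliques $K_x$, whose sizes also add up to $s$. Building $G$ takes $O(qs)$ time. Once a set of vertices is marked, one traversal of $\LL$ gives the size of its intersection with every member of $\LL$. So, all the values $|K \cap K'|$ and $|K \cap N[v]|$ are found in $O((p+q)s)$ time. For each $K$, one more traversal of the pairs $v \in K' \in \LL$ finds the served requests $(K,v)$, by Lemma~\ref{lem:gate}. Lemma~\ref{lem:exchange} gives the answer.

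  For the second bound, compute $G$ and the same values by matrix products. The values $\max\{|K \cap K'| \mid v \in K' \in \LL\}$ form a $(\max,\min)$-product of two matrices, which the algorithm of Duan and Pettie~\cite{DP} computes in the stated time.
\end{proof}

The same count speeds up the enumeration of maximal cliques when there are few of them.

\begin{theorem}\label{thm:simple enum}
  The $\mu$ maximal cliques of a graph can be listed deterministically in $O(\mu(m + n\mu))$ time.
\end{theorem}

\begin{proof}
  Start with a list $\LL$ containing one maximal clique, and process each $K \in \LL$ in order of insertion. As above, find the served requests $(K,v)$ in $O(m + n\mu)$ time. While some $(K,v)$ is unserved, extend its demand to a maximal clique $Q$ in $O(n+m)$ time, and append $Q$ to $\LL$. This clique is new, since otherwise it would have been a gate. By Lemma~\ref{lem:gate}, the requests $(K,w)$ for which $Q$ is a gate are found in $O(n)$ time. At the end every request is served, so $\LL$ is complete by Lemma~\ref{lem:exchange}.
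\end{proof}

\section{Faster recognition of Helly families}
\label{sec:fast}

The cubic cost of Theorem~\ref{thm:simple} comes from searching the whole list for the gate of each request. In this section we avoid that search. Fix a graph $G$, a list $\LL$ of $\ell$ cliques, and an integer $B \geq \max\{n, \ell\}$.

We use linear fingerprints, in the spirit of Karp and Rabin~\cite{KR}. Give each vertex an independent and uniformly random \emph{weight} in $\{1, \ldots, 100B^3\}$, and let $h(S)$ be the total weight of $S \subseteq V(G)$. Say that the weights are \emph{faithful} for a family $\UU$ of cliques if
\[
  h(K \cap K') = h(K \cap N[v]) \quad\text{implies}\quad K \cap K' = K \cap N[v],
\]
for all $K, K' \in \UU$ and $v \in V(G)$.

\begin{lemma}\label{lem:faithful}
  If $\UU$ is a fixed family of at most $B$ cliques, then the weights are faithful for $\UU$ with probability at least $99/100$.
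\end{lemma}

\begin{proof}
  Two distinct sets differ at some vertex. Once the other weights are fixed, at most one weight for this vertex makes their fingerprints equal. There are at most $B^3$ triples $K, K', v$.
\end{proof}

The set of \emph{candidates} of a request is
\[
  C(K,v) = \{K' \in \LL \mid h(K \cap K') = h(K \cap N[v])\}.
\]
By Lemma~\ref{lem:gate}, every gate is a candidate. A request can have many candidates that are not gates, but these are useful too. If the weights are faithful, every candidate $K'$ contains $K \cap N[v]$, so it is enough to serve $(K',v)$ instead of $(K,v)$. Algorithm~\ref{alg:thin} uses this fact to redirect the requests with many candidates to a small random part of $\LL$. For a set $R$ of requests, $R_v$ denotes the set of those whose second entry is $v$.

\begin{algorithm}
  \caption{Thinning a set of requests.}\label{alg:thin}
  \Input{a set $R$ of requests of $\LL$.}
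  \Output{a set $R'$ of requests of $\LL$.}
  \begin{Steps}
    \Step{0}{Order $\LL$ uniformly at random, and set $f(v) := \lfloor |R_v|/4 \rfloor$ for every $v \in V(G)$.}
    \Step{0}{For each $(K,v) \in R$, do:}
    \Step{7}{If some member of $C(K,v)$ is among the first $f(v)$ members of $\LL$, then take the first such member $K'$ and \emph{forward} $(K,v)$ to the \emph{target} $(K',v)$.}
    \Step{7}{Otherwise, traverse $C(K,v)$. If it contains a gate of $(K,v)$, then \emph{close} $(K,v)$ with this gate; if not, \emph{keep} $(K,v)$.}\label{step:scan}
    \Step{0}{Output the set $R'$ formed by the kept requests and the targets.}
  \end{Steps}
\end{algorithm}

Algorithm~\ref{alg:test} repeats the thinning until nothing is left. Its last step checks the result with cardinalities only, so that a collision of fingerprints cannot cause a wrong answer.

\begin{algorithm}
  \caption{Gates for a set of requests.}\label{alg:test}
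  \Input{a set $R_0$ of requests of $\LL$.}
  \Output{an unserved request of $\LL$, or ``served'', or ``failure''.}
  \begin{Steps}
    \Step{0}{Set $R := R_0$.}
    \Step{0}{While $R \neq \emptyset$, apply Algorithm~\ref{alg:thin} to $R$ and set $R := R'$. If some request is kept, then output it and halt.}
    \Step{0}{For each $(K,v) \in R_0$, follow its successive targets until one is closed, and let $g(K,v)$ be the gate with which it was closed.}
    \Step{0}{If $g(K,v)$ is a gate of $(K,v)$ for every $(K,v) \in R_0$, then output ``served''; otherwise, output ``failure''.}\label{step:check}
  \end{Steps}
\end{algorithm}

\subsection{Correctness of Algorithms \ref{alg:thin} and \ref{alg:test}}

\begin{lemma}\label{lem:thin}
  The following hold for Algorithm~\ref{alg:thin}.
  \begin{enumerate}[$(i)$]
    \item Every kept request is unserved.
    \item There are at most $|R|/4$ distinct targets.
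    \item If the weights are faithful for $\LL$ and $(K,v)$ is forwarded to $(K',v)$, then $D(K,v) \subseteq D(K',v)$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Statement $(i)$ holds because every gate is a candidate. Statement $(ii)$ holds because at most $f(v)$ targets have second entry $v$. For $(iii)$, faithfulness gives $K \cap N[v] = K \cap K'$, so $K \cap N[v] \subseteq K' \cap N[v]$.
\end{proof}

\begin{lemma}\label{lem:test}
  Algorithm~\ref{alg:test} calls Algorithm~\ref{alg:thin} $O(\log B)$ times. If it outputs a request, then that request is unserved. If it outputs ``served'', then every request in $R_0$ is served. If the weights are faithful for $\LL$, then it does not output ``failure''.
\end{lemma}

\begin{proof}
  We have $|R_0| \leq B^2$, and each call that keeps no request divides $|R|$ by at least $4$. The second statement is Lemma~\ref{lem:thin}$(i)$, and the third is checked in Step~\ref{step:check}. If the weights are faithful, demands can only grow along a chain of targets. Thus, the gate of the last request of the chain is a gate of the first.
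\end{proof}

\subsection{Implementation and complexity of Algorithms \ref{alg:thin} and \ref{alg:test}}

Let $M$ be the $\ell \times n$ incidence matrix of $\LL$, let $A$ be the adjacency matrix of $G$ with ones on the diagonal, and let $W$ be the diagonal matrix of the weights. The entries of
\[
  MM^{T}, \qquad MA, \qquad MWM^{T}, \qquad MWA
\]
are $|K \cap K'|$, $|K \cap N[v]|$, $h(K \cap K')$, and $h(K \cap N[v])$, respectively. By cutting the factors into $n \times n$ blocks, these products are computed in $O(B^2n^{\omega-2})$ time. For each $K$, radix sort the $\ell + n$ fingerprints in its rows. As they are at most $100B^4$, this takes $O(B)$ time. The result is a partition of $\LL$ into \emph{buckets} for each $K$, such that every nonempty $C(K,v)$ is a bucket, to which we store a pointer. We refer to all this information as the \emph{tables} of $\LL$. With the tables, Lemma~\ref{lem:gate} decides in $O(1)$ time whether a given member of $\LL$ is a gate of a given request.

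\begin{lemma}\label{lem:thin time}
  Given the tables, and for any choice of the weights, Algorithm~\ref{alg:thin} takes $O(B^2)$ expected time and Algorithm~\ref{alg:test} takes $O(B^2\log B)$ expected time.
\end{lemma}

\begin{proof}
  After ordering $\LL$, the first member of every bucket is found in $O(\ell^2)$ total time. Then each request takes $O(1)$ time, except for the traversal in Step~\ref{step:scan}.

  Fix $v$, and let $f = f(v)$. If $f = 0$, then $|R_v| \leq 3$ and the traversals for $R_v$ visit at most $3\ell$ candidates. Suppose that $f \geq 1$, so $|R_v| \leq 7f$. A request with $c$ candidates reaches Step~\ref{step:scan} only if none of them is among the first $f$ members of $\LL$. This has probability at most $(1-f/\ell)^c$. The expected number of candidates visited for this request is therefore at most
  \[
    c\,(1-f/\ell)^c \leq c\,e^{-cf/\ell} \leq \ell/f.
  \]
  This adds up to at most $7\ell$ over $R_v$, and to $O(n\ell)$ over $R$.

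  In Algorithm~\ref{alg:test}, store the current target of each request in $R_0$, and update it after every call. This takes $O(B^2)$ time per call, and so does the final check.
\end{proof}

We can now state our first main result.

\begin{theorem}\label{thm:helly}
  There is a Las Vegas algorithm that decides, in $O(n^\omega)$ expected time, whether a family of at most $n$ sets on at most $n$ elements is Helly. If it is not, the algorithm outputs a pairwise intersecting subfamily with no common element.
\end{theorem}

\begin{proof}
  Compute the intersection graph with one matrix product, let $\LL$ be the list of the cliques $K_x$, and take $B = n$. Choose the weights, compute the tables, and apply Algorithm~\ref{alg:test} to all the requests. In case of failure, start again with new weights. By Lemmas \ref{lem:faithful} and~\ref{lem:test}, the expected number of attempts is $O(1)$, and each takes $O(n^\omega + n^2\log n) = O(n^\omega)$ expected time. If the output is ``served'', then the family is Helly by Lemma~\ref{lem:exchange}. If the output is a request, then its demand is the required subfamily.
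\end{proof}

Transposing the incidence matrix gives the same bound for testing whether a hypergraph is conformal.

\section{Maximal cliques and bicliques of general graphs}
\label{sec:enum}

In this section we build the list $\LL$, rather than test it. To handle cliques and bicliques at once, fix a graph $G$ and two disjoint nonempty sets $X, Y \subseteq V(G)$. Say that a clique is \emph{admissible} if it meets both $X$ and $Y$, and that a request is \emph{admissible} if its demand is. Our goal is to list the admissible maximal cliques. Let $\mu$ be their number, and let $\UU$ be the family formed by them and by the singletons $\{x\}$, $x \in X$.

Matrix multiplication only helps if the cliques are discovered in a few large batches. The exchange argument of Lemma~\ref{lem:exchange} gains one vertex at a time, which suggests that up to $n$ batches are needed. The following lemma shows that far fewer suffice. Dahlhaus and Karpinski~\cite{DK} also list maximal cliques in polylogarithmically many stages, but they use divide and conquer, with a much larger amount of work.

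\begin{lemma}\label{lem:rounds}
  Let $\rho = 1 + (\lfloor\log B\rfloor + 1)(\lfloor \log n\rfloor + 1)$, and let $\LL_0 \subseteq \cdots \subseteq \LL_\rho$ be families of at most $B$ cliques each. Suppose that $\{x\} \in \LL_0$ for every $x \in X$, and that, for $t < \rho$, the demand of every admissible request of $\LL_t$ is contained in a member of $\LL_{t+1}$. Then $\LL_\rho$ contains every admissible maximal clique.
\end{lemma}

\begin{proof}
  Let $Q$ be an admissible maximal clique, and take $x \in Q \cap X$ and $y \in Q \cap Y$. The request $(\{x\},y)$ is admissible, so some member of $\LL_1$ contains $x$ and $y$. Call $k = \lfloor\log B\rfloor + 1$; thus $2^k > B$.

  Suppose that $K \in \LL_t$ contains $x$ and $y$, that $t + k \leq \rho$, and that $S = Q \setminus K$ is nonempty. Consider any sequence $v_1, \ldots, v_k$ of vertices of $S$, with repetitions allowed. Let $K_0 = K$ and, for $1 \leq i \leq k$, let $K_i \in \LL_{t+i}$ contain the demand of $(K_{i-1},v_i)$. This demand contains $(K_{i-1} \cap Q) \cup \{v_i\}$. In particular it contains $x$ and $y$, so the request is admissible and $K_i$ exists. Consequently,
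  \[
    K_k \supseteq (K \cap Q) \cup \{v_1, \ldots, v_k\}.
  \]
  There are $|S|^k$ sequences and at most $B$ possibilities for $K_k$. Hence, some $K' \in \LL_{t+k}$ arises from at least $|S|^k/B > (|S|/2)^k$ sequences. All their vertices lie in $K' \cap S$, so $|K' \cap S| > |S|/2$. Since $K' \supseteq K \cap Q$, it follows that $K'$ contains $x$ and $y$, and that $|Q \setminus K'| < |Q \setminus K|/2$.

  After at most $\lfloor \log n\rfloor + 1$ such halvings, we reach a member of $\LL_\rho$ that contains $Q$. It equals $Q$ by maximality.
\end{proof}

Fix an ordering of $V(G)$. The \emph{completion} of a clique is the maximal clique obtained by examining the vertices in this order and inserting each one that is adjacent to all the current members.

\begin{lemma}\label{lem:completion}
  The completions of $s \geq n$ given cliques can be computed in $O(sn^{\omega-1})$ time.
\end{lemma}

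\begin{proof}
  With one product, compute the number $c(i,u)$ of members of the $i$-th clique that lie outside $N[u]$. Then process intervals $J$ of the ordering recursively, beginning with $J = V(G)$. When $J$ is entered, the counts $c(i,u)$, $u \in J$, also include the vertices inserted before $J$.

  If $J = \{u\}$, insert $u$ into every clique $i$ that does not contain it and has $c(i,u) = 0$. Otherwise, split $J$ into halves $J_1, J_2$ and process $J_1$. Multiply the $s \times |J_1|$ matrix of the insertions just made by the $|J_1| \times |J_2|$ matrix of non-adjacencies, add the result to the counts of $J_2$, and process $J_2$. The time satisfies $T(j) = 2T(j/2) + O(sj^{\omega-1})$, so $T(n) = O(sn^{\omega-1})$.
\end{proof}

A round of Lemma~\ref{lem:rounds} has up to $Bn$ requests, too many to complete one by one. However, the admissible requests have at most $\mu$ different completions. Therefore a random sample of $O(\mu)$ requests serves most of them, much as in the sampling method of Clarkson~\cite{Clarkson}. Algorithm~\ref{alg:enum} alternates such samples with the thinning of Section~\ref{sec:fast}. Its parameter $B$ is a guess for $n + \mu$.

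\begin{algorithm}
  \caption{Admissible maximal cliques.}\label{alg:enum}
  \Input{a graph $G$, disjoint nonempty sets $X, Y \subseteq V(G)$, and an integer $B \geq n$.}
  \Output{the admissible maximal cliques of $G$, or ``failure''.}
  \begin{Steps}
    \Step{0}{Choose the weights. Let $\rho$ be as in Lemma~\ref{lem:rounds}, and set $\kappa := \lceil\log(100\rho B^2)\rceil$ and $\LL := \{\{x\} \mid x \in X\}$.}
    \Step{0}{Repeat the following \emph{round} $\rho$ times:}
    \Step{7}{Let $R$ be the set of admissible requests of $\LL$.}
    \Step{7}{Repeat $\kappa$ times, as long as $R \neq \emptyset$:}
    \Step{14}{Draw $2B$ requests from $R$, independently and uniformly. Compute the completions of their demands, and insert into $\LL$ those that are admissible and new. If $|\LL| > B$, then output ``failure'' and halt.}\label{step:sample}
    \Step{14}{Compute the tables of $\LL$, apply Algorithm~\ref{alg:thin} to $R$, and set $R := R'$.}\label{step:thin}
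    \Step{0}{Apply Algorithm~\ref{alg:test} to the admissible requests of $\LL$. If its output is ``served'', then output the admissible members of $\LL$; otherwise, output ``failure''.}\label{step:final}
  \end{Steps}
\end{algorithm}

\subsection{Correctness of Algorithm~\ref{alg:enum}}

\begin{lemma}\label{lem:enum}
  If Algorithm~\ref{alg:enum} outputs a list, then the list is correct. If $B \geq n + \mu$, then it outputs a list with probability at least $49/50$.
\end{lemma}

\begin{proof}
  Observe that $\LL \subseteq \UU$ at all times. If Step~\ref{step:final} outputs a list, then every admissible request of $\LL$ is served, by Lemma~\ref{lem:test}. So, Lemma~\ref{lem:rounds} applies to the constant sequence $\LL, \ldots, \LL$, and the list is complete.

  Suppose now that $B \geq n + \mu$. Then $|\UU| \leq B$, and the algorithm does not halt in Step~\ref{step:sample}. By Lemma~\ref{lem:faithful}, the weights are faithful for $\UU$ with probability at least $99/100$. Fix such weights. By Lemma~\ref{lem:thin}$(iii)$, the following two invariants hold during a round:
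  \begin{enumerate}[$(a)$]
    \item every request in $R$ is admissible, and
    \item every demand present at the start of the round is contained in a member of $\LL$ or in the demand of a request in $R$.
  \end{enumerate}

  Consider one execution of Steps \ref{step:sample} and~\ref{step:thin}, and condition on everything before it. Let $\tau = |R|$, and let $\tau_Q$ be the number of requests in $R$ whose demand has completion $Q$. By $(a)$, at most $\mu$ of the values $\tau_Q$ are positive. If one of the requests with completion $Q$ is drawn, then all of them become served, so none of them is kept. Since $z(1-z)^{2B} \leq 1/(2eB)$ for $0 \leq z \leq 1$, the expected number of kept requests is at most
  \[
    \sum_Q \tau_Q\Bigl(1 - \frac{\tau_Q}{\tau}\Bigr)^{2B} \leq \frac{\mu\tau}{2eB} \leq \frac{\tau}{4}.
  \]
  There are also at most $\tau/4$ targets. Hence, the expected size of $R'$ is at most $\tau/2$.

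  A round starts with at most $B^2$ requests, so it ends with $R \neq \emptyset$ with probability at most $B^2 2^{-\kappa} \leq 1/(100\rho)$. Thus, with probability at least $99/100$, all rounds end with $R = \emptyset$. In this case, by $(b)$, the initial list and the lists at the ends of the rounds satisfy the hypothesis of Lemma~\ref{lem:rounds}. So, $\LL = \UU$ in Step~\ref{step:final}, and every admissible request is served. As targets of admissible requests are admissible, Algorithm~\ref{alg:test} keeps no request. By Lemma~\ref{lem:test}, it outputs ``served''.
\end{proof}

\subsection{Complexity of Algorithm~\ref{alg:enum}}

The admissible requests are determined by the values $|K \cap N[v] \cap X|$ and $|K \cap N[v] \cap Y|$, which are the entries of two more matrix products. Step~\ref{step:sample} takes $O(Bn^{\omega-1})$ time, by Lemma~\ref{lem:completion} and a radix sort that detects duplicates. Step~\ref{step:thin} takes $O(B^2n^{\omega-2})$ expected time, by Lemma~\ref{lem:thin time}. These steps are executed at most $\rho\kappa = O(\log^3 B)$ times. Including Step~\ref{step:final}, the expected time is
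\[
  T(B) = O(B^2n^{\omega-2}\log^3 B).
\]

Since $\mu$ is unknown, run the algorithm with $B = n, 2n, 4n, \ldots$ until it outputs a list. Let $B^*$ be the first of these values that is at least $n + \mu$. The runs up to $B^*$ take $O(T(B^*))$ expected time in total. By Lemma~\ref{lem:enum}, the run with $2^iB^*$ is reached with probability at most $50^{-i}$, and its expected cost is $O(4^i(i+1)^3\,T(B^*))$. So, the total expected time is $O(T(n+\mu))$. This yields our second main result.

\begin{theorem}\label{thm:enum}
  There is a Las Vegas algorithm that lists the maximal cliques of any graph in $O((n+\mu)^2n^{\omega-2}\log^3(n+\mu))$ expected time, where $\mu$ is their number. The same holds for maximal bicliques.
\end{theorem}

\begin{proof}
  For cliques, insert two vertices $x, y$, each adjacent to all other vertices, and take $X = \{x\}$ and $Y = \{y\}$. The maximal cliques of the new graph are all admissible, and they correspond to those of $G$.

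  For bicliques, use the standard doubling of $G$ (cf.~\cite{GNS}). Its vertex set is $X \cup Y$, where $X = V(G) \times \{1\}$ and $Y = V(G) \times \{2\}$. For $u \neq v$, join $(u,i)$ and $(v,i)$ when $uv \notin E(G)$, and join $(u,1)$ and $(v,2)$ when $uv \in E(G)$. The admissible cliques correspond to the bicliques of $G$ with an ordering of their two sides. A biclique is connected, so its sides are unique, and they extend to the sides of any larger biclique. Hence, each maximal biclique gives exactly two admissible maximal cliques, and there are no others.
\end{proof}

\begin{corollary}
  If a graph has $O(n)$ maximal cliques, or $O(n)$ maximal bicliques, then they can be listed in $O(n^\omega\log^3 n)$ expected time.
\end{corollary}

\section{Recognition of Helly classes of graphs}
\label{sec:classes}

Throughout this section, $G$ is a connected graph with at least one edge. The last two subsections do not use Theorem~\ref{thm:helly}.

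\subsection{Helly graphs}

A graph can have $\Theta(n^2)$ disks, but only the $n$ disks of radius $1$ have to be tested. Fix a vertex $r$, and let $N^-[x] = \{w \in N[x] \mid \dist(r,w) \leq \dist(r,x)\}$. The next lemma is a convenient form of Theorem~\ref{thm:BP}.

\begin{lemma}\label{lem:helly graphs}
  The graph $G$ is Helly if and only if
  \begin{enumerate}[$(i)$]
    \item the family $\{N[v]\}_{v \in V(G)}$ is Helly, and
    \item for every $x \neq r$, there is a vertex $y$ with $\dist(r,y) < \dist(r,x)$ and $N^-[x] \subseteq N[y]$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  If $G$ is Helly, then $(i)$ is immediate. For $(ii)$, the disk of center $r$ and radius $\dist(r,x) - 1$ and the disks $N[w]$, $w \in N^-[x]$, pairwise intersect. Take $y$ in all of them.

  Conversely, by $(ii)$, deleting the vertices in nonincreasing order of distance from $r$ dismantles $G$. Consider a family of pairwise intersecting maximal cliques. The sets $N[v]$, for $v$ in their union, pairwise intersect, so they have a common vertex by $(i)$. This vertex belongs to each of the cliques, by maximality. Thus, $G$ is clique-Helly, and Theorem~\ref{thm:BP} applies.
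\end{proof}

\begin{theorem}\label{thm:helly graphs}
  Helly graphs can be recognized by a Las Vegas algorithm in $O(n^\omega)$ expected time, and deterministically in $O(nm)$ time.
\end{theorem}

\begin{proof}
  Test $(i)$ by Theorem~\ref{thm:helly}, or by Theorem~\ref{thm:simple} with $p = q = n$ and $s = n + 2m$. To test $(ii)$, it suffices to know $|N^-[x] \cap N[y]|$ for all $x, y$. These values are given by one matrix product, or by one traversal of the adjacency lists for each $x$.
\end{proof}

\subsection{Clique-Helly graphs}

A clique-Helly graph can have exponentially many maximal cliques, so its family of maximal cliques cannot be tested directly. Instead, we turn Theorem~\ref{thm:DS} into a condition on pairs of vertices. For $y, y' \in N(x)$, say that $y$ \emph{covers} $y'$ \emph{at} $x$ if $N[xy'] \subseteq N[y]$. Note that this implies $y' \in N[y]$.

\begin{lemma}\label{lem:CH}
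  The graph $G$ is clique-Helly if and only if, for all distinct nonadjacent vertices $x, z$, every component $C$ of the subgraph induced by $N(x) \cap N(z)$ has a vertex that covers at $x$ all the vertices of $C$.
\end{lemma}

\begin{proof}
  Suppose that $G$ is clique-Helly, and choose $y \in C$ with $|N[xy]|$ maximum. Clearly $y$ covers itself. As $C$ is connected, it suffices to show that if $y$ covers $y' \in C$, then it covers every neighbor $w \in C \setminus \{y\}$ of $y'$. We have $w \in N[xy'] \subseteq N[y]$, so $xyw$ is a triangle, and $z \in N[yw]$. By Theorem~\ref{thm:DS}, some $u$ satisfies $N[xy] \cup N[xw] \cup \{z\} \subseteq N[u]$. Then $u \in C$ and $N[xy] \subseteq N[xu]$. By the choice of $y$, these two sets are equal. Hence, $N[xw] \subseteq N[xu] = N[xy] \subseteq N[y]$.

  For the converse, let $abc$ be a triangle. Among the vertices $x$ with $N[ab] \cup N[ac] \subseteq N[x]$, of which $a$ is one, choose $x$ with $|N[x] \cap N[bc]|$ maximum. Suppose that there is a vertex $z \in N[bc] \setminus N[x]$. Then $b$ and $c$ lie in the same component of the subgraph induced by $N(x) \cap N(z)$. So, some $y \in N(z)$ satisfies $N[xb] \cup N[xc] \subseteq N[y]$. It follows that $N[y]$ contains $N[ab]$, $N[ac]$, $N[x] \cap N[bc]$, and $z$, contrary to the choice of $x$. Therefore $N[bc] \subseteq N[x]$, and $G$ is clique-Helly by Theorem~\ref{thm:DS}.
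\end{proof}

\begin{theorem}\label{thm:CH}
  Clique-Helly graphs can be recognized deterministically in $O(mn^{\omega-1})$ time.
\end{theorem}

\begin{proof}
  For each $x$, order $N(x)$ by nondecreasing value of $|N[xy]|$. Fix $z \notin N[x]$, and let $Z = N(x) \cap N(z)$. Call $y \in Z$ a \emph{peak} if it has no later neighbor in $Z$. Peaks are pairwise nonadjacent.

  Suppose that the peaks $y_1, y_2$ cover at $x$ the vertices $w_1, w_2 \in Z$, respectively, where $w_1$ and $w_2$ are equal or adjacent. Then $w_2 \in N[xw_1] \subseteq N[y_1]$, so $y_1 \in N[xw_2] \subseteq N[y_2]$, and thus $y_1 = y_2$. Hence, no vertex is covered by two peaks. Moreover, if every vertex of $Z$ is covered by a peak, then each component is covered by a single peak, which belongs to it. Conversely, suppose that $y$ covers its component, and let $y^*$ be the last vertex of this component. Then $N[xy^*] \subseteq N[xy]$, and the ordering forces equality. So, $y^*$ is a peak that covers the component.

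  Consequently, the condition of Lemma~\ref{lem:CH} holds for $x, z$ if and only if the numbers of vertices of $Z$ covered by the peaks add up to $|Z|$. We get these numbers from three products of a $2m \times n$ matrix by an $n \times n$ matrix. The rows are indexed by the ordered pairs $(x,y)$ of adjacent vertices.
  \begin{enumerate}[$(i)$]
    \item Multiply the indicator rows of $N[xy]$ by the matrix of non-adjacencies. The zero entries give the covering relation.
    \item Multiply the indicator rows of the vertices in $N(xy)$ that come after $y$ by the adjacency matrix. For $y \in Z$, the entry in column $z$ is zero if and only if $y$ is a peak.
    \item Multiply the indicator rows of the vertices covered by $y$ at $x$ by the adjacency matrix. The entry in column $z$ is the number of vertices of $Z$ covered by $y$.
  \end{enumerate}
  Each product takes $O(mn^{\omega-1})$ time, and all the remaining work takes $O(nm)$ time.
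\end{proof}

\subsection{Hereditary clique-Helly graphs}

Order the edges by nondecreasing value of $|N[e]|$, and let $e(T)$ be the first edge of the triangle $T$. If $ab$ is good for $T$, then $N[ab]$ is contained in $N[e]$ for all three edges $e$ of $T$. So, $N[e(T)] = N[ab]$, and $e(T)$ is good as well. By Theorem~\ref{thm:PWZ}, $G$ is hereditary clique-Helly if and only if $e(T)$ is good for every $T$.

Checking this directly amounts to counting the cliques of size $4$. We make these cliques vanish by computing modulo $4$. Vassilevska Williams et al.~\cite{VWWY} use this kind of cancellation to detect subgraphs on four vertices.

\begin{theorem}\label{thm:HCH}
  There is an algorithm running in $O(\alpha m)$ time and linear space that accepts every hereditary clique-Helly graph, and rejects any other graph with probability at least $1/2$.
\end{theorem}

\begin{proof}
  With a variable $t_v$ for each vertex $v$, define
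  \[
    P = \sum_{\text{triangles } T}\ \sum_{w \in N(e(T)) \setminus T} t_w \prod_{v \in T} t_v.
  \]
  This polynomial is multilinear and homogeneous of degree $4$. Each of its monomials corresponds to a set $S$ of four vertices that spans at least five edges. If $S$ is a clique, the coefficient is $4$. Otherwise, $S$ spans two triangles with a common edge $ab$, and the coefficient is the number of these triangles $T$ with $e(T) = ab$. This edge is not good for such a triangle. Conversely, every triangle whose first edge is not good arises in this way. Therefore, $G$ is hereditary clique-Helly if and only if all the coefficients of $P$ are divisible by $4$.

  Evaluate $P$ modulo $4$ at the indicator vector of a uniformly random set $U \subseteq V(G)$, and reject if the value is not zero. Suppose that the coefficient of $S$ is not divisible by $4$, and fix the variables outside $S$. This coefficient is the alternating sum of the values of $P$ at the $16$ choices for $U \cap S$. So, at least one of these values is nonzero modulo $4$, and we reject with probability at least $1/16$. Eleven independent trials raise this probability above $1/2$.

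  The value to be computed is $\sum_{T \subseteq U}(|N(e(T)) \cap U| - 1)$. One listing of the triangles gives $|N[e]|$ and $|N(e) \cap U|$ for every edge $e$, and a second listing gives the sum.
\end{proof}

The same ordering gives the maximal cliques, for which an $O(m^2)$ bound is noted in~\cite{ES}.

\begin{proposition}
  The maximal cliques of a hereditary clique-Helly graph can be listed deterministically in $O(\alpha m)$ time.
\end{proposition}

\begin{proof}
  If $e$ is the first edge of every triangle containing it, then $N[e] \subseteq N[c]$ for all $c \in N[e]$. So, $N[e]$ is a maximal clique. Conversely, let $e$ be the first edge inside a maximal clique $Q$. Then $N[e] \subseteq N[c]$ for all $c \in Q$, so $N[e] = Q$, and $e$ is the first edge of every triangle containing it. The sets $N[e]$ have total size $O(\alpha m)$ and are obtained by listing the triangles. Duplicates are removed by radix sort.
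\end{proof}

The bound of Theorem~\ref{thm:HCH} is that of the triangle listing algorithm in~\cite{CN}. Some dependence on triangle detection is unavoidable.

\begin{proposition}
  Detecting a triangle in a tripartite graph reduces in linear time to the recognition of clique-Helly graphs, and to that of hereditary clique-Helly graphs.
\end{proposition}

\begin{proof}
  For each two of the three parts, insert a vertex adjacent precisely to those two parts. If the original graph has no triangle, then each triangle of the new graph is formed by a new vertex $u$ and an old edge $ab$. Since $N(ab) = \{u\}$, this edge is good, and the new graph is hereditary clique-Helly. If the original graph has a triangle $abc$, then $N[ab] \cup N[bc] \cup N[ac]$ contains the three new vertices. No closed neighborhood contains all three, so the new graph is not clique-Helly.
\end{proof}

\section{Concluding remarks and open problems}
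\label{sec:remarks}

We have shown that testing the Helly property costs a constant number of matrix products, and that listing $O(n)$ maximal cliques or bicliques costs polylogarithmically many. For dense graphs, this beats the $O(nm)$ bound discussed by Egu\'{\i}a and Soulignac~\cite{ES} on every class with linearly many maximal bicliques. Their questions about $O(\alpha m)$ bounds are not addressed here.

Both main algorithms are randomized. The best deterministic bound that we obtain for the Helly property is $O(n^{(3+\omega)/2})$. Can the buckets of Section~\ref{sec:fast} be computed deterministically in $O(n^\omega)$ time? We also have no matching lower bound. Is the Helly property as hard as triangle detection, or can it be tested in almost quadratic time?

Algorithm~\ref{alg:enum} fingerprints the intersection of every two cliques in the list, although the $n\mu$ requests need only $n\mu$ of these pairs. This is why it gives no improvement when $\mu \geq n^2$. Is it possible to list the maximal cliques of every graph in $O(n^{2-\varepsilon})$ amortized time each?

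Finally, the bound of Theorem~\ref{thm:CH} is still more than cubic for dense graphs, while the only lower bound that we have comes from triangle detection. Can clique-Helly graphs be recognized in $O(nm)$ time, like Helly graphs?

\begin{thebibliography}{99}
\small

\bibitem{ADVXXZ} J.~Alman, R.~Duan, V.~Vassilevska Williams, Y.~Xu, Z.~Xu, and R.~Zhou. More asymmetry yields faster matrix multiplication. In \emph{Proc.\ SODA}, 2025.

\bibitem{BPe} H.-J. Bandelt and E.~Pesch. Dismantling absolute retracts of reflexive graphs. \emph{European J.\ Combin.}, 10:211--220, 1989.

\bibitem{BPr} H.-J. Bandelt and E.~Prisner. Clique graphs and Helly graphs. \emph{J.\ Combin.\ Theory Ser.\ B}, 51:34--45, 1991.

\bibitem{Berge} C.~Berge. \emph{Hypergraphs}. North-Holland, 1989.

\bibitem{BGMU} E.~Boros, V.~Gurvich, M.~Milani\v{c}, and Y.~Uno. Conformal hypergraphs: duality and implications for the upper clique transversal problem. arXiv:2309.00098.

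\bibitem{CCGHO} J.~Chalopin, V.~Chepoi, A.~Genevois, H.~Hirai, and D.~Osajda. Helly groups. arXiv:2002.06895.

\bibitem{CN} N.~Chiba and T.~Nishizeki. Arboricity and subgraph listing algorithms. \emph{SIAM J.\ Comput.}, 14:210--223, 1985.

\bibitem{Clarkson} K.~L. Clarkson. Las Vegas algorithms for linear and integer programming when the dimension is small. \emph{J.\ ACM}, 42:488--499, 1995.

\bibitem{CR} C.~Comin and R.~Rizzi. An improved upper bound on maximal clique listing via rectangular fast matrix multiplication. \emph{Algorithmica}, 80:3525--3562, 2018.

\bibitem{DK} E.~Dahlhaus and M.~Karpinski. A fast parallel algorithm for computing all maximal cliques in a graph and the related problems. In \emph{Proc.\ SWAT}, 1988.

\bibitem{DFS} V.~M.~F. Dias, C.~M.~H. de Figueiredo, and J.~L. Szwarcfiter. Generating bicliques of a graph in lexicographic order. \emph{Theoret.\ Comput.\ Sci.}, 337:240--248, 2005.

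\bibitem{DPS} M.~C. Dourado, F.~Protti, and J.~L. Szwarcfiter. Complexity aspects of the Helly property: graphs and hypergraphs. \emph{Electron.\ J.\ Combin.}, Dynamic Survey DS17, 2009.

\bibitem{Dragan} F.~F. Dragan. \emph{Centers of graphs and the Helly property} (in Russian). PhD thesis, Moldova State University, 1989.

\bibitem{DP} R.~Duan and S.~Pettie. Fast algorithms for $(\max,\min)$-matrix multiplication and bottleneck shortest paths. In \emph{Proc.\ SODA}, 2009.

\bibitem{ES} M.~Egu\'{\i}a and F.~J. Soulignac. Hereditary biclique-Helly graphs: recognition and maximal biclique enumeration. arXiv:1103.1917.

\bibitem{GNS} A.~G\'ely, L.~Nourine, and B.~Sadi. Enumeration aspects of maximal cliques and bicliques. \emph{Discrete Appl.\ Math.}, 157:1447--1459, 2009.

\bibitem{KR} R.~M. Karp and M.~O. Rabin. Efficient randomized pattern-matching algorithms. \emph{IBM J.\ Res.\ Develop.}, 31:249--260, 1987.

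\bibitem{LLR} E.~L. Lawler, J.~K. Lenstra, and A.~H.~G. Rinnooy Kan. Generating all maximal independent sets: NP-hardness and polynomial-time algorithms. \emph{SIAM J.\ Comput.}, 9:558--565, 1980.

\bibitem{LS} M.~C. Lin and J.~L. Szwarcfiter. Faster recognition of clique-Helly and hereditary clique-Helly graphs. \emph{Inform.\ Process.\ Lett.}, 103:40--43, 2007.

\bibitem{MU} K.~Makino and T.~Uno. New algorithms for enumerating all maximal cliques. In \emph{Proc.\ SWAT}, LNCS 3111, pages 260--272, 2004.

\bibitem{OAI} OpenAI. An upper bound of $9/4$ for the matrix multiplication exponent. Preprint, \texttt{github.com/openai/math}, October 2026.

\bibitem{Prisner} E.~Prisner. Hereditary clique-Helly graphs. \emph{J.\ Combin.\ Math.\ Combin.\ Comput.}, 14:216--220, 1993.

\bibitem{Sz} J.~L. Szwarcfiter. Recognizing clique-Helly graphs. \emph{Ars Combin.}, 45:29--32, 1997.

\bibitem{TIAS} S.~Tsukiyama, M.~Ide, H.~Ariyoshi, and I.~Shirakawa. A new algorithm for generating all the maximal independent sets. \emph{SIAM J.\ Comput.}, 6:505--517, 1977.

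\bibitem{VWWY} V.~Vassilevska Williams, J.~R. Wang, R.~Williams, and H.~Yu. Finding four-node subgraphs in triangle time. In \emph{Proc.\ SODA}, 2015.

\bibitem{WZ} W.~D. Wallis and G.-H. Zhang. On maximal clique irreducible graphs. \emph{J.\ Combin.\ Math.\ Combin.\ Comput.}, 8:187--193, 1990.

\end{thebibliography}

\end{document}
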